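# UNITARY PARALLEL TRANSPORT ON THE STATE SPACE OVER CONFORMAL FIELD THEORIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranganathan, Sonoda and Zwiebach described one conformal field theory (CFT) in the state space of another by parallel transport, order by order in the distance. We determine when this transport exists as a unitary operator. Natural connections are labelled by a profile $w$, a function of the energy transferred by the marginal operator. The flat connection has $w=1$. For smooth families of compact unitary CFTs and regular even profiles, we prove that the transport exists if and only if $w$ is square integrable. It then exists along every path, of any length, whether or not levels cross. For band-limited $w$ it preserves the domain of every power of the Hamiltonian, and it bounds the relative change of all scaling dimensions uniformly in the energy. The proofs rest on an energy bound for marginal fields with optimal exponents, whose constant is a four-point function on the square torus.

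## 1. Introduction and Summary

A family of conformal field theories has a different Hilbert space at each value of the couplings, and several problems require us to regard these spaces as one. Background independence of string field theory compares string fields that live in different spaces. Hamiltonian methods try to write a deformed theory on the states of the undeformed one, and for perturbations of large dimension they meet divergences that call for nonlocal counterterms [1]. In both cases one wants an operator between two Hilbert spaces that is built from the data of the theories and keeps low energies low.

Two lines of earlier work bear on this question. The first begins with Ranganathan, Sonoda and Zwiebach (RSZ) [2], who generalized a connection known for toroidal backgrounds [3]. They found a flat connection $\widehat\Gamma$ whose transport diverges at second order, and connections $c$ and $\bar c$ whose transport is finite at each order. Formal transport was studied further in [4,5]. The connection $\bar c$ was identified with Berry's connection [6], and its curvature has been analyzed in detail [7].

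These works do not produce a map between the Hilbert spaces of a general family. There are two obstacles. In the ultraviolet, the marginal operator creates states of arbitrarily high energy. At small energy differences, $\bar c$ is defined one eigenspace at a time and can be singular where levels meet.

The second line is the quasi-adiabatic continuation of Hastings and Wen [8], which removes small denominators in lattice systems by filtering the perturbation in frequency. There the Hilbert space is fixed from the start and the local terms are bounded. Neither is true here. We will use the same filter and show that it removes both obstacles.

**The present work.** We consider a smooth path $x(s)$, $0\le s\le1$, in a family of compact unitary CFTs obeying the variational formula of RSZ. The hypotheses are listed in §2. Let $H=L_0+\bar L_0$, with eigenvalues $\gamma_i$. Let $\mathcal O=\dot x^\mu\mathcal O_\mu$ be the marginal field along the path, and $V$ its integral over the unit circle. The size of $\mathcal O$ will be measured by the unnormalized correlator

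$$M^4=\Big\langle\mathcal O(0)\,\mathcal O(\tfrac12)\,\mathcal O(\tfrac i2)\,\mathcal O(\tfrac{1+i}2)\Big\rangle_{\mathbb C/(\mathbb Z+i\mathbb Z)} .\tag{1.1}$$

A *profile* is a smooth, real, even function $w(\omega)$ with $w(0)=1$. It defines a metric compatible covariant derivative $D^w$, whose coefficients between different levels are those of $\widehat\Gamma$ multiplied by $w(\gamma_k-\gamma_i)$. We prove three results.

**I. Energy bound.** *Let $\mathcal O$ be any Hermitian $(1,1)$ primary of a compact unitary CFT. Let $g$ be a smooth function of the two light-cone coordinates of the cylinder, supported in $[-1,1]^2$. Then*

$$\|\mathcal O(g)\psi\|\le C\,M\,\|g\|_8\,\big\|(1+L_0)^{1/2}(1+\bar L_0)^{1/2}\psi\big\| ,\tag{1.2}$$

*where $\|g\|_r$ is the $C^r$ norm and $C$ depends only on the central charges. Neither exponent can be lowered in general.*

**II. Integrability.** *If*

$$\sum_{k=0}^4\int d\omega\,(1+|\omega|)^{2k}\,|w^{(k)}(\omega)|^2<\infty ,\tag{1.3}$$

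*then $D^w$ has a unique unitary parallel transport $U(s):\mathcal H_0\to\mathcal H_s$ along every path. If $\sum_n w(2n)^2=\infty$, it has none along any path on which $\mathcal O$ is not identically zero.*

Call $w$ *regular* if $|w^{(k)}(\omega)|\le \text{const}\cdot|\omega|^{-k}|w(\omega)|$ for $k\le4$ and large $|\omega|$. For such profiles, (1.3) and the convergence of the sum are both equivalent to $\int w^2<\infty$, so the criterion is sharp. For example, $w=(1+\omega^2)^{-p/2}$ gives a transport exactly when $p>\frac12$.

**III. Construction at finite distance.** *Let $w$ be supported in $[-1,1]$, and put $\mathcal L(s)=\int_0^sM\,ds'$. For every $k\ge0$,*

$$e^{-C_k\mathcal L}\,\|(1+H_0)^k\psi\|\le\|(1+H_s)^kU(s)\psi\|\le e^{C_k\mathcal L}\,\|(1+H_0)^k\psi\| ,\tag{1.4}$$

*where $C_k$ depends only on $k$, $w$ and the central charges. The theory at $x(s)$ is thereby realized on $\mathcal H_0$, with the same vacuum, the same spin operator and the same domain for the Hamiltonian. The ordered dimensions obey*

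$$\Big|\ln\frac{1+\gamma_n(s)}{1+\gamma_n(0)}\Big|\le C\,\mathcal L(s)\qquad\text{for all }n .\tag{1.5}$$

As in [2], the family of theories is given, and we do not construct it. We make no expansion in the distance, no assumption on level spacings, and no assumption on the growth of operator product coefficients.

Our methods borrow from several sources. The first step toward (1.2) is the exchange of space and time used in constructive field theory [9]. Carpi, Tanimoto and Weiner [10] used diffeomorphisms to localize an optimal energy bound for a chiral field, assuming that bound. We localize a weaker bound, which we prove, and then sum over small cells to improve its exponents. We also use an estimate of Buchholz for operators that transfer energy [11], and the duality method of Friedrichs [12].

Section 2 fixes the hypotheses. In §3 we define the connections $D^w$ and prove the negative half of II. We prove I in §4, and in §5 we deduce bounds on the frequency components of $V$. In §6 we construct the transport, and in §7 we prove III and compare with the free boson. Section 8 lists open questions. Three operator estimates are collected in the Appendix.

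## 2. Review and Notation

### 2.1 Operator Formalism

We use the following standard properties of a compact unitary CFT in the operator formalism [13].

(a) The Hilbert space $\mathcal H$ is a direct sum of tensor products of unitary highest weight representations of two Virasoro algebras, with central charges $c_L$ and $c_R$. Spins are integers, the vacuum is unique, and $\mathrm{Tr}\,e^{-\beta H}<\infty$ for $\beta>0$. We write $P_E$ for the projector on $H\le E$, and $\mathcal H^\infty$ for the common domain of all powers of $H$.

(b) A Hermitian $(1,1)$ primary has matrix elements between states of finite energy, and $\mathcal O(z,\bar z)|0\rangle=e^{zL_{-1}+\bar z\bar L_{-1}}|\mathcal O\rangle$. On the Lorentzian cylinder, with $u=t+\theta$ and $v=t-\theta$, we set

$$\mathcal O(u,v)=e^{iuL_0+iv\bar L_0}\,\mathcal O\,e^{-iuL_0-iv\bar L_0},\tag{2.1}$$

where $\mathcal O$ without arguments is the field at $z=1$. The Ward identities are

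$$[L_n,\mathcal O(u,v)]=-i\partial_u\big(e^{inu}\mathcal O(u,v)\big),\qquad[\bar L_n,\mathcal O(u,v)]=-i\partial_v\big(e^{inv}\mathcal O(u,v)\big).\tag{2.2}$$

(c) A flat cylinder of circumference $L$ and height $b$, with insertions of $\mathcal O$ at distinct points of its middle circle, defines a self-adjoint Hilbert–Schmidt operator. With no insertions this is $\exp[-\frac{2\pi b}{L}(H-\kappa)]$, where $\kappa=(c_L+c_R)/24$. With one insertion and $L=2\pi$ it is $e^{b\kappa}e^{-bH/2}\mathcal Oe^{-bH/2}$. The trace of a product of such operators is the correlator on the rectangular torus obtained by sewing, and either cycle may serve as time. Dilating the torus by $\lambda$ multiplies an $n$-point function by $\lambda^{-2n}$.

(d) Smeared fields with spacelike separated supports commute, in the sense of matrix elements between states of finite energy. This is used only in §5.2, after we have shown that the products make sense.

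The letter $C$ denotes a constant that may change from line to line. It depends only on $\kappa$, on any displayed subscripts and, from §6 on, on $w$.

### 2.2 Diffeomorphisms

For a smooth real function $f(u)=\sum f_ne^{inu}$, let $T(f)=\sum f_nL_n$. We quote the following facts [14,15]; see also §2.3 of [10].

The operator $T(f)$ is essentially self-adjoint on $\mathcal H^\infty$. The unitaries $e^{i\tau T(f)}$ act continuously on $\mathcal H^\infty$ and are differentiable in $\tau$ there. Every diffeomorphism $\varphi$ of the line with $\varphi(u+2\pi)=\varphi(u)+2\pi$ is a finite composition of flows of periodic vector fields. The corresponding product $W_\varphi$ of exponentials transforms $T$ by the Schwarzian rule.

We need one case of this rule. Given $f>0$, define $\epsilon_f$ and $\varphi$ by

$$\frac1{\epsilon_f}=\frac1{2\pi}\int_0^{2\pi}\frac{du}{f},\qquad\varphi'=\frac{\epsilon_f}{f},\qquad\varphi(0)=0 .$$

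Then

$$S(f)\equiv W_\varphi^\dagger\,(\epsilon_fL_0)\,W_\varphi=T(f)+\sigma(f),\qquad\sigma(f)=\frac{c_L}{24}\Big(\frac1{2\pi}\int_0^{2\pi}\frac{f'^2}{f}\,du-f_0+\epsilon_f\Big).\tag{2.3}$$

Thus $S(f)\ge0$. Taking the vacuum expectation value, and using $\epsilon_f\le f_0$, we get

$$0\le\sigma(f)\le C\int_0^{2\pi}\frac{f'^2}{f}\,du .\tag{2.4}$$

The same statements hold for the right movers.

### 2.3 Families of Theories

Along the path we have theories with fixed central charges and Hilbert spaces $\mathcal H_s$. Smoothness means the following. If $E$ is not an eigenvalue of $H$ at some point, then near that point the states with $H<E$ form a smooth Hermitian vector bundle $\mathcal H^{<E}$ of finite rank. These bundles are smooth subbundles of one another, the matrix elements of $L_n$, $\bar L_n$ and $\mathcal O$ on them are smooth, and $M$ is continuous. Eigenvalues may cross, and multiplicities may jump.

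A *test section* is a section over $[0,1]$ that is locally a smooth section of some $\mathcal H^{<E}$.

The covariant derivative $\widehat D$ of the connection $\widehat\Gamma$ sends a test section to a formal sum of energy eigenstates, which need not be normalizable. We use only two consequences of the variational formula, derived in §4.1 and §5.2 of [2]. First, $\widehat D$ projects to a smooth metric compatible connection on each $\mathcal H^{<E}$. Second, between test sections,

$$\widehat DL_n=\tfrac12V_n,\qquad\widehat D\bar L_n=\tfrac12V_{-n},\qquad V_n\equiv\int_0^{2\pi}d\theta\,e^{in\theta}\,\mathcal O(\theta,-\theta).\tag{2.5}$$

In particular $\widehat DH=V_0\equiv V$. If continuous symmetries leave $\widehat D$ ambiguous, we fix one choice with these properties.

### 2.4 Parallel Transport

A *unitary parallel transport* for a covariant derivative $D$ is a family of unitaries $U(s):\mathcal H_0\to\mathcal H_s$ with $U(0)=1$ and the following property. For every test section $\phi$, the curve $U^\dagger\phi$ is continuously differentiable in $\mathcal H_0$, and

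$$U\,\frac d{ds}\big(U^\dagger\phi\big)=D\phi \tag{2.6}$$

component by component. In other words, $U$ turns $D$ into the ordinary derivative.

## 3. Natural Connections and Their Profiles

RSZ left the notion of a natural connection informal. In this section we adopt a definition that includes their examples. We then compute the derivative of a function of $H$ and find the obstruction to transport.

### 3.1 The Connections $D^w$

For a function $\rho$, let $V[\rho]$ have the matrix elements

$$V[\rho]_{ki}=\rho(\gamma_k-\gamma_i)\,V_{ki}.\tag{3.1}$$

These are the operators obtained by integrating $\mathcal O$ over the cylinder with a weight that depends only on time. We call a connection natural if it differs from $\widehat D$ by such an operator, with the same $\rho$ for all theories. We parametrize it as

$$D^w=\widehat D+V\Big[\frac{1-w(\omega)}{\omega}\Big].\tag{3.2}$$

In the language of [2], the excluded domain is the unit disk and the last term is the operator one-form. Since $[V[\rho],H]=-V[\omega\rho]$, we have

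$$D^wH=V[w].\tag{3.3}$$

All the special connections of [2] have this form if we allow general functions $w$. The connection $\widehat\Gamma$ has $w=1$, and excluding a disk of radius $r$ gives $w=r^\omega$. For $c$, $w$ is the indicator function of $\omega\le0$. For $\bar c$ it is the indicator function of $\omega=0$.

From now on $w$ is a profile in the sense of §1. The added term in (3.2) is then anti-Hermitian. On $\mathcal H^{<E}$ it is a smooth function of $\mathrm{ad}\,H$ applied to $V$. Hence $D^w$ projects to a smooth metric compatible connection on $\mathcal H^{<E}$, even where levels cross.

### 3.2 Derivatives of Functions of $H$

Let $F$ be a smooth real function. Apply the formula for the derivative of a function of a Hermitian matrix [16] on each $\mathcal H^{<E}$. With (3.3) it gives, for test sections,

$$D^w\big(F(H)\phi\big)=F(H)D^w\phi+R_F\phi,\qquad(R_F)_{ki}=\frac{F(\gamma_k)-F(\gamma_i)}{\gamma_k-\gamma_i}\,V[w]_{ki}.\tag{3.4}$$

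The quotient means $F'(\gamma_i)$ when $\gamma_k=\gamma_i$. The matrix $R_F$ is Hermitian.

### 3.3 The Obstruction

Take $F$ equal to one at $0$ and zero on the rest of the spectrum. Then (3.4) shows that the component of $D^w|0\rangle$ along an excited state $k$ is $-w(\gamma_k)V_{k0}/\gamma_k$. By property (b),

$$V|0\rangle=2\pi\sum_{n\ge0}\frac{L_{-1}^n\bar L_{-1}^n}{(n!)^2}\,|\mathcal O\rangle .$$

Since $\|L_{-1}^n|\mathcal O\rangle\|^2=n!\,(n+1)!\,\langle\mathcal O|\mathcal O\rangle$, the $n$-th term has norm $2\pi(n+1)\langle\mathcal O|\mathcal O\rangle^{1/2}$. Its energy is $2n+2$. Therefore

$$\big\|(1-P_0)D^w|0\rangle\big\|^2=\pi^2\,\langle\mathcal O|\mathcal O\rangle\sum_{n\ge1}w(2n)^2 .\tag{3.5}$$

The left side of (2.6) is a normalizable vector, so no transport exists when (3.5) diverges. This proves the negative half of II. The case $w=1$ is the divergence found by RSZ.

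## 4. An Energy Bound for Marginal Fields

We now work in a single theory and prove I in three steps. Sewing gives a bound of order $H^2$. A boost refines it to $L_0\bar L_0$. Localization then lowers both exponents to $\frac12$.

### 4.1 Exchanging the Two Cycles

Fix $0<a\le1$ and an integer $m\ge1$. Consider three cylinders of height $2a$:

- $X$ has circumference $2\pi$ and one insertion;
- $Y$ has circumference $4ma$ and $2m$ equally spaced insertions;
- $G$ has circumference $4a$ and two opposite insertions.

The trace of $X^{2m}$ is a torus correlator with a column of $2m$ insertions. In the other channel it is the trace of $Y$ times an empty cylinder of height $2\pi-2a$. Hence

$$\|X\|^{2m}\le\mathrm{Tr}\,X^{2m}\le\|Y\|\,Z_m ,$$

where $Z_m$ is the partition function of the torus with sides $4ma$ and $2\pi-2a$.

Next, $\mathrm{Tr}\,Y^2$ is a correlator with a $2m\times2$ array of insertions, and in the other channel it equals $\mathrm{Tr}\,G^{2m}$. Thus

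$$\|Y\|^2\le\mathrm{Tr}\,Y^2=\mathrm{Tr}\,G^{2m}\le(\mathrm{Tr}\,G^2)^m=\big((4a)^{-8}M^4\big)^m .$$

The last step is (1.1) dilated by $4a$. It also shows that $M^4\ge0$.

As $m\to\infty$ the vacuum dominates $Z_m$, and $Z_m^{1/2m}\to\exp[2\pi a\kappa/(\pi-a)]$. Since $X=e^{2a\kappa}e^{-aH}\mathcal Oe^{-aH}$, we conclude that

$$\|e^{-aH}\mathcal Oe^{-aH}\|\le\frac{M}{16a^2}\exp\frac{2\kappa a^2}{\pi-a}\le\frac{e^\kappa M}{16a^2}.\tag{4.1}$$

With $a=1/E$ this gives $\|P_E\mathcal OP_E\|\le CME^2$ for $E\ge1$. Split two vectors into the range $H\le E$ and the shells $2^{j-1}E<H\le2^jE$, and sum over the shells. The result is

$$|\langle\chi,\mathcal O\psi\rangle|\le CME^2\,\|(1+H/E)^3\chi\|\,\|(1+H/E)^3\psi\| .\tag{4.2}$$

### 4.2 Separating Left and Right Movers

By (4.2), $\mathcal O(u,v)$ is a smooth family of continuous forms on $\mathcal H^\infty$. Equation (2.2) therefore extends to $[T(f),\mathcal O(u,v)]=-i\partial_u(f\,\mathcal O(u,v))$.

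Let $\varphi_\tau$ be the flow of $f$. This identity says that $e^{-i\tau T(f)}\varphi_\tau'(u)\,\mathcal O(\varphi_\tau(u),v)\,e^{i\tau T(f)}$ has zero derivative in $\tau$. Composing flows, we obtain

$$W_\varphi\,\mathcal O(u,v)\,W_\varphi^\dagger=\varphi'(u)\,\mathcal O(\varphi(u),v),\tag{4.3}$$

and likewise in $v$.

Let $\chi$ and $\psi$ be unit vectors on which $L_0\le E$ and $\bar L_0\le\bar E$, where $E,\bar E\ge1$. We claim that

$$|\langle\chi,\mathcal O\psi\rangle|\le CME\bar E .\tag{4.4}$$

By symmetry we may assume $\lambda=E/\bar E\ge1$. Take $W=\exp[i\ln\lambda\;\bar T(\sin v)]$, a Möbius dilation of the right movers about $v=0$. By (4.3), $W\mathcal OW^\dagger=\lambda\mathcal O$.

The operator $W\bar L_0W^\dagger$ is a combination of $\bar L_0$ and $\bar L_{\pm1}$ with coefficients at most $\lambda$. Also $\|\bar L_{\pm1}\psi\|\le2\|(1+\bar L_0)\psi\|$. Hence $\|\bar L_0^jW^\dagger\psi\|\le C(\lambda\bar E)^j=CE^j$ for $j\le3$. Since $W$ commutes with $L_0$, it follows that $\|(1+H/E)^3W^\dagger\psi\|\le C$, and the same holds for $\chi$. Now (4.2) gives

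$$|\langle\chi,\mathcal O\psi\rangle|=\lambda^{-1}|\langle W^\dagger\chi,\mathcal OW^\dagger\psi\rangle|\le CME^2/\lambda ,$$

which is (4.4).

For $g$ supported in $[-1,1]^2$ and $0<\epsilon,\bar\epsilon\le1$, define

$$\mathcal O_{\epsilon\bar\epsilon}(g)=\int du\,dv\;g(u/\epsilon,v/\bar\epsilon)\,\mathcal O(u,v),\qquad\mathcal N=(1+\epsilon L_0)(1+\bar\epsilon\bar L_0).$$

Let $\Pi_{pq}$ project on $\epsilon L_0\le p$, $\bar\epsilon\bar L_0\le q$. By (4.4),

$$\|\Pi_{pq}\mathcal O_{\epsilon\bar\epsilon}(g)\Pi_{pq}\|\le CM\|g\|_0\,pq\qquad(p,q\ge1).$$

Calculation 1 of the Appendix turns this into an inequality of forms on $\mathcal H^\infty$. For real $g$,

$$\pm\,\mathcal O_{\epsilon\bar\epsilon}(g)\le CM\|g\|_4\,(1+\epsilon L_0)(1+\bar\epsilon\bar L_0).\tag{4.5}$$

The constant does not depend on $\epsilon$ or $\bar\epsilon$, and this will be essential.

### 4.3 Localization

Fix a smooth function $0\le\beta\le1$ that equals one on $[-1,1]$ and is supported in $[-2,2]$. For $0<\ell\le1$, define a periodic function by

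$$f_\ell(u)=\ell^2+(\ell-\ell^2)\,\beta(u/\ell)^2,\qquad|u|\le\pi ,$$

and put $S_\ell=S(f_\ell)$. Since $f_\ell'^2/f_\ell\le4\beta'(u/\ell)^2/\ell$, Eq. (2.4) gives $\sigma(f_\ell)\le C$.

On $[-\ell,\ell]$ we have $f_\ell=\ell$. The diffeomorphism of §2.2 is therefore linear there, and maps this interval onto $[-\epsilon,\epsilon]$ with $\epsilon=\epsilon_{f_\ell}\le1$. Do the same for the right movers, and let $W$ be the product of the two unitaries. Equations (4.3) and (2.3) give

$$\mathcal O_{\ell\bar\ell}(g)=W^\dagger\,\mathcal O_{\epsilon\bar\epsilon}(g)\,W,\qquad S_\ell=W^\dagger\epsilon L_0W,\qquad\bar S_{\bar\ell}=W^\dagger\bar\epsilon\bar L_0W .\tag{4.6}$$

So any bound on $\mathcal O_{\epsilon\bar\epsilon}(g)$ that is uniform in the scales remains true with $\epsilon L_0$ and $\bar\epsilon\bar L_0$ replaced by local energies. In particular,

$$\pm\,\mathcal O_{\ell\bar\ell}(g)\le CM\|g\|_4\,(1+S_\ell)(1+\bar S_{\bar\ell}).\tag{4.7}$$

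**Summing over cells.** Return to arbitrary $\epsilon,\bar\epsilon\le1$. Choose positive integers $N,\bar N$ and set $\ell=\epsilon/N$, $\bar\ell=\bar\epsilon/\bar N$. Fix a smooth $\zeta$ supported in $[-1,1]$ with $\sum_m\zeta(y-m)=1$.

Insert $\zeta(u/\ell-m)\,\zeta(v/\bar\ell-n)$ in $\mathcal O_{\epsilon\bar\epsilon}(g)$ and sum over $|m|\le N$, $|n|\le\bar N$. Each term is a translate of some $\mathcal O_{\ell\bar\ell}(g_{mn})$ with $\|g_{mn}\|_4\le C\|g\|_4$. Apply (4.7) to each term. The double sum factorizes:

$$\pm\,\mathcal O_{\epsilon\bar\epsilon}(g)\le CM\|g\|_4\Big(\sum_{|m|\le N}(1+S_{\ell,m})\Big)\Big(\sum_{|n|\le\bar N}(1+\bar S_{\bar\ell,n})\Big),\tag{4.8}$$

where $S_{\ell,m}$ is $S_\ell$ translated by $m\ell$.

The first factor is at most $T(F)+CN$, with $F(u)=\sum_{|m|\le N}f_\ell(u-m\ell)$. The constant terms of the $f_\ell$ add up to at most $3\ell$, and at most five bumps overlap, so $F\le8\ell$. Moreover $|F'|\le C$, and $F'$ vanishes outside an interval of length $6N\ell$. By (2.4), $\sigma(9\ell-F)\le CN$. The positivity of $S(9\ell-F)$ then gives $T(F)\le9\ell L_0+CN$.

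The second factor is bounded in the same way. The two factors are positive and act on different factors of the tensor products in (a), so the bounds may be multiplied:

$$\pm\,\mathcal O_{\epsilon\bar\epsilon}(g)\le CM\|g\|_4\Big(N+\frac{\epsilon L_0}N\Big)\Big(\bar N+\frac{\bar\epsilon\bar L_0}{\bar N}\Big).\tag{4.9}$$

We are still free to choose $N$ and $\bar N$. On the range of $\Pi_{pq}$ take $N=\lceil\sqrt p\,\rceil$ and $\bar N=\lceil\sqrt q\,\rceil$. Treating real and imaginary parts of $g$ separately, we find

$$\|\Pi_{pq}\mathcal O_{\epsilon\bar\epsilon}(g)\Pi_{pq}\|\le CM\|g\|_4\sqrt{pq}.$$

A second use of Calculation 1 yields

$$\|\mathcal O_{\epsilon\bar\epsilon}(g)\,\mathcal N^{-1/2}\|+\|\mathcal N^{-1/4}\,\mathcal O_{\epsilon\bar\epsilon}(g)\,\mathcal N^{-1/4}\|\le CM\|g\|_8 .\tag{4.10}$$

For $\epsilon=\bar\epsilon=1$ this is (1.2). That the exponents are optimal is shown in §7.3.

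## 5. The Frequency Bands of the Perturbation

To reach the threshold in II we must know the size of the part of $V$ that transfers an energy of order $\Lambda$. Let $\rho$ be smooth and supported in $\frac12\le|y|\le2$; when $\Lambda=1$ we allow support in $[-2,2]$. Write $V_{\rho,\Lambda}=V[\rho(\omega/\Lambda)]$. We will show that

$$\|P_EV_{\rho,\Lambda}P_E\|\le CM\|\rho\|_3\;\Lambda^{1/2}E,\qquad1\le\Lambda\le E .\tag{5.1}$$

We normalize $\|\rho\|_3=1$.

### 5.1 Low Frequencies

Put $\ell=1/\Lambda$ and $\mathcal S=1+S_\ell+\bar S_\ell$. We have $\mathcal N^{1/2}\le1+\epsilon L_0+\bar\epsilon\bar L_0$, and these operators commute. So (4.6) turns (4.10) into

$$\|\mathcal O_{\ell\ell}(g)\psi\|\le CM\|g\|_8\|\mathcal S\psi\|,\qquad|\langle\chi,\mathcal O_{\ell\ell}(g)\psi\rangle|\le CM\|g\|_8\|\mathcal S^{1/2}\chi\|\,\|\mathcal S^{1/2}\psi\| .\tag{5.2}$$

Let $\mathcal S(t,\theta)$ be the translate of $\mathcal S$ to the point $(t,\theta)$. The Fourier coefficients of $f_\ell$ are bounded by $C\ell^2(1+\ell|n|)^{-3}$. For a unit vector $\psi=P_E\psi$ and any $t$,

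$$\int_0^{2\pi}d\theta\,\langle\psi,\mathcal S(t,\theta)\psi\rangle\le C\Big(1+\frac E{\Lambda^2}\Big),\qquad\int_0^{2\pi}d\theta\,\|\mathcal S(t,\theta)\psi\|^2\le C\Big(1+\frac E\Lambda+\frac{E^2}{\Lambda^3}\Big).\tag{5.3}$$

In the first integral only the zero modes survive. For the second we use Parseval's formula and the bound (A.3) on $L_n$, which give the sum

$$\sum_n\ell^4(1+\ell|n|)^{-6}\,(E^2+En^2+|n|^3)\le C(\ell^3E^2+\ell E+1).$$

Now write $\rho(y)=\int d\tau\,\tilde\rho(\tau)e^{i\tau y}$. Since $\rho$ has compact support, $|\tilde\rho^{(k)}(\tau)|\le C_k(1+|\tau|)^{-3}$ for every $k$. We have

$$V_{\rho,\Lambda}=\Lambda\int dt\,\tilde\rho(\Lambda t)\,e^{itH}Ve^{-itH}.$$

Insert $1=\sum_n\zeta(2\Lambda t-n)$ and $1=2\Lambda\int d\theta_0\,\zeta(2\Lambda(\theta-\theta_0))$, and use periodicity in $\theta$. This gives

$$V_{\rho,\Lambda}=\Lambda^2\sum_n\int_0^{2\pi}d\theta_0\,B_n(\theta_0).\tag{5.4}$$

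Here $B_n(\theta_0)$ is the translate to $(n/2\Lambda,\theta_0)$ of an operator $\mathcal O_{\ell\ell}(g_n)$ with $\|g_n\|_8\le C(1+|n|)^{-3}$. Its support has half-width $1/2\Lambda$ in both $t$ and $\theta$.

The second inequality in (5.2), the first in (5.3) and the Schwarz inequality now give

$$\|P_EV_{\rho,\Lambda}P_E\|\le CM(E+\Lambda^2).\tag{5.5}$$

This proves (5.1) for $\Lambda\le\sqrt E$.

### 5.2 High Frequencies

Suppose that $\sqrt E<\Lambda\le E$. Here (5.5) is too weak, because it adds the vacuum fluctuations of distant cells coherently. Locality will correct this.

By splitting $\rho$ and taking an adjoint, we may assume that $\rho$ is supported in $[\frac12,2]$. Then $A=V_{\rho,\Lambda}$ raises the energy by at least $\Lambda/2$.

Expand $[A^\dagger,A]$ by means of (5.4). By property (d), $B_n(\theta)^\dagger$ commutes with $B_{n'}(\theta')$ unless the distance from $\theta$ to $\theta'$ is at most $(|n-n'|+4)/2\Lambda$. For the remaining terms, use the first inequality in (5.2), the Schwarz inequality, and the second inequality in (5.3). For a unit vector $\psi=P_E\psi$ we obtain

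$$|\langle\psi,[A^\dagger,A]\psi\rangle|\le CM^2\Lambda^3\Big(1+\frac E\Lambda+\frac{E^2}{\Lambda^3}\Big)\sum_{n,n'}\frac{|n-n'|+4}{(1+|n|)^3(1+|n'|)^3}\le CM^2E\Lambda^2 .$$

Calculation 2 then gives

$$\|AP_E\|^2\le(1+2E/\Lambda)\,CM^2E\Lambda^2\le CM^2E^2\Lambda .$$

This completes the proof of (5.1).

## 6. Integrating the Connections

We assume (1.3) and prove the positive half of II. A weak solution of $D^w\psi=0$ always exists. The danger is that probability may escape to infinite energy within a finite distance. We exclude this by bounding the flux through energy shells. In this section $M$ stands for its maximum along the path.

### 6.1 The Flux Through a Shell

Take a smooth partition $1=\sum_{j\ge0}\eta_j(\omega)$ into even functions. Here $\eta_0$ is supported in $[-2,2]$, and $\eta_j(\omega)=\eta(2^{-j}\omega)$ for $j\ge1$, with $\eta$ supported in $\frac12\le|y|\le2$. Define

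$$a_j=2^{j/2}\,\big\|(w\eta_j)(2^j\,\cdot\,)\big\|_3 .$$

The Sobolev inequality on each band shows that (1.3) implies $\sum a_j^2<\infty$. By (5.1),

$$\|P_EV[w\eta_j]P_E\|\le CMa_jE,\qquad2^j\le E .\tag{6.1}$$

Let $\Theta$ be smooth and nonincreasing, equal to one below $1$ and zero above $2$. For $J\ge3$ put $\Theta_J=\Theta(H/2^J)$, and let $R_J$ be the corresponding operator (3.4). Let $Q_J$ project on $2^{J-1}\le H\le2^{J+2}$. We claim that

$$|\langle\chi,R_J\psi\rangle|\le CM\Big(\sqrt J\,\|Q_J\chi\|\,\|Q_J\psi\|+\tau_J\|\chi\|\,\|\psi\|\Big),\qquad\tau_J^2\equiv\sum_{j\ge J-2}a_j^2 .\tag{6.2}$$

Write $R_J=\sum_jR_{J,j}$, where $w$ is replaced by $w\eta_j$ in the $j$-th term.

**Bands below the shell.** Let $j\le J-3$. A matrix element of $R_{J,j}$ vanishes unless the two energies differ by at most $2^{J-2}$ and the segment between them meets $[2^J,2^{J+1}]$. Hence $R_{J,j}=Q_JR_{J,j}Q_J$. By Calculation 3, the divided difference of $\Theta_J$ costs a factor $C2^{-J}$. With (6.1) at $E=2^{J+2}$ this gives $\|R_{J,j}\|\le CMa_j$. Since $\sum_{j\le J}a_j\le C\sqrt J$, we get the first term of (6.2).

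**The other bands.** For $j\ge J-2$ we write

$$R_{J,j}=\big[\,\Theta_J,\;V[w\eta_j/\omega]\,\big].$$

A matrix element vanishes unless the smaller energy is below $2^{J+1}$. The larger one must then lie in $[2^{j-1},2^{j+4}]$. Let $Q_j'$ project on this range. Equation (5.1), with $\Lambda=2^j$ and $E=2^{j+4}$, gives $\|R_{J,j}\|\le CMa_j$. Also $(1-Q_j')R_{J,j}(1-Q_j')=0$. Therefore

$$|\langle\chi,R_{J,j}\psi\rangle|\le CMa_j\big(\|Q_j'\chi\|\,\|\psi\|+\|\chi\|\,\|Q_j'\psi\|\big).$$

Each energy lies in at most six of these ranges, so the Schwarz inequality in $j$ gives the second term of (6.2).

**A first consequence.** Let $\phi$ be a test section. For large $J$ we have $\Theta_J\phi=\phi$ and $Q_J\phi=0$. Equations (3.4) and (6.2) then give

$$\|(1-\Theta_J)D^w\phi\|=\|R_J\phi\|\le CM\tau_J\|\phi\|\longrightarrow0 .\tag{6.3}$$

So $D^w\phi$ is normalizable, and it is the uniform limit of the test sections $\Theta_JD^w\phi$.

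### 6.2 Weak Solutions

Let $L^2$ be the Hilbert space of sections with $\int_0^1\|\psi\|^2ds<\infty$. A section counts as measurable if its inner products with test sections are measurable. We call $\psi\in L^2$ a weak solution with initial value $\psi_0\in\mathcal H_0$ if

$$\int_0^1ds\,\langle\psi,D^w\phi\rangle=-\langle\psi_0,\phi(0)\rangle\tag{6.4}$$

for all test sections with $\phi(1)=0$.

For such $\phi$, metric compatibility gives $\frac d{ds}\|\phi\|^2=2\,\mathrm{Re}\langle\phi,D^w\phi\rangle$, and so $\|\phi(0)\|\le\|D^w\phi\|_{L^2}$. The right side of (6.4) is thus a well-defined bounded linear functional of $D^w\phi$. By the Riesz theorem, a weak solution exists for every $\psi_0$.

Let $F$ be a smooth real function that vanishes at large energy and for which $R_F$ is uniformly bounded. Replace $\phi$ by $F(H)\phi$ in (6.4) and use (3.4):

$$\int_0^1ds\,\langle F\psi,D^w\phi\rangle=-\langle F\psi_0,\phi(0)\rangle-\int_0^1ds\,\langle R_F\psi,\phi\rangle .$$

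Locally, $F\psi$ is a section of a bundle $\mathcal H^{<E}$ of finite rank. On that bundle the last equation says, in the sense of distributions, that

$$D^w(F\psi)=R_F\psi .\tag{6.5}$$

Hence $F\psi$ has an absolutely continuous representative with initial value $F\psi_0$, and

$$\|F\psi(s)\|^2=\|F\psi_0\|^2+2\,\mathrm{Re}\int_0^sds'\,\langle F\psi,R_F\psi\rangle .\tag{6.6}$$

### 6.3 Conservation of the Norm

Take $F=\Theta_J$. The continuous representatives for different $J$ are compatible, since $\Theta_J\Theta_{J'}=\Theta_J$ for $J'>J$. They define all components of $\psi(s)$ at every $s$. Put $q_J=\int_0^1\|Q_J\psi\|^2ds$. Equations (6.2) and (6.6) give

$$\Big|\,\|\Theta_J\psi(s)\|^2-\|\Theta_J\psi_0\|^2\,\Big|\le CM\big(\sqrt J\,q_J+\tau_J\|\psi\|^2_{L^2}\big).\tag{6.7}$$

Since $\sum_Jq_J\le4\|\psi\|_{L^2}^2$ is finite, $\sqrt J\,q_J$ tends to zero along a subsequence. The norms $\|\Theta_J\psi(s)\|$ are nondecreasing in $J$. We conclude that

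$$\|\psi(s)\|=\|\psi_0\|\qquad\text{for every }s .$$

This holds for every weak solution. By linearity the weak solution is unique, and $U(s)\psi_0\equiv\psi(s)$ defines an isometry.

Let $\phi$ be any test section. Pair (6.5) with $\phi$ and let $J\to\infty$, using (6.3). We find

$$\langle\psi(s),\phi(s)\rangle=\langle\psi_0,\phi(0)\rangle+\int_0^sds'\,\langle\psi,D^w\phi\rangle .\tag{6.8}$$

The same construction can be run backward from any point $s$ with any final value. By (6.8) the result is also a forward solution on $[0,s]$. Uniqueness on that interval shows that $U(s)$ is onto, and hence unitary.

Equation (6.8) says that $U^\dagger\phi$ is the integral of $U^\dagger D^w\phi$. In particular $U^\dagger\phi$ is continuous for every test section. By (6.3) the integrand is a uniform limit of such continuous curves, so it is continuous, and (2.6) follows.

Finally, any other transport $U'$ makes $U'\psi_0$ a weak solution, so $U'=U$. This completes the proof of II.

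## 7. One Theory in the Hilbert Space of Another

We now take $w$ supported in $[-1,1]$ and prove III. The derivative $V[w]$ of the Hamiltonian is then confined to a band around the diagonal, as in similarity renormalization [17].

### 7.1 Distortion of the Energy

For $k\ge0$ and $0<\delta<1$, let

$$F(\lambda)=\Big(\frac{1+\lambda}{1+\delta(1+\lambda)}\Big)^k,\qquad F_J(\lambda)=F(\lambda)\,\Theta(\lambda/2^J).$$

For $\lambda\ge-\frac12$ we have $|F_J'|+|F_J''|\le C_kF/(1+\lambda)$, uniformly in $\delta$ and $J$. The function $F$ changes by a bounded factor over any interval of unit length in this range.

Divide the spectrum into the shells $n\le H<n+1$. The operator $V[w]$ connects shell $n$ only to itself and its two neighbours. By (5.5) with $\Lambda=1$, these blocks have norm at most $CM(1+n)$. By Calculation 3, the corresponding blocks of $R_{F_J}$ have norm at most $C_kMF(n)$. Hence

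$$\|R_{F_J}\psi\|\le C_kM\,\|F(H)\psi\| ,$$

where $M$ is evaluated at the current point of the path. Insert this in (6.6) and let $J\to\infty$:

$$\|F\psi(s)\|^2\le\|F\psi_0\|^2+2C_k\int_0^sds'\,M\,\|F\psi\|^2 .$$

Since $F$ is bounded, Grönwall's inequality applies. Letting $\delta\to0$ gives the upper bound in (1.4). Reversing the path gives the lower bound.

For $k=\frac12$, Eq. (1.4) compares the quadratic forms of $1+H_0$ and $1+U^\dagger H_sU$. The minimax principle then gives (1.5).

It follows that a continuum cannot form at the end of a path of finite length $\mathcal L$. Every $\gamma_n$ has a limit there, and $\mathrm{Tr}\,e^{-\beta H}$ stays bounded for every $\beta>0$. This complements the result of Ooguri and Wang [18] that a dimension can tend to zero only at infinite Zamolodchikov distance. Our statement concerns the whole spectrum, but it uses the length $\mathcal L$.

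### 7.2 Surface States and Virasoro Generators

To a bordered surface, the theory at $x(s)$ assigns a Hilbert–Schmidt operator between tensor powers of $\mathcal H_s$. Conjugating each factor by $U(s)$ gives a Hilbert–Schmidt operator between tensor powers of $\mathcal H_0$. Since $U$ is unitary, sewing and reflection positivity hold exactly. This is the construction of RSZ, with no expansion in $s$.

The spin $L_0-\bar L_0$ is covariantly constant, by (2.5) and because it commutes with $V$. So $U$ preserves spin. The right side of (3.5) vanishes, so $U$ sends the vacuum to the vacuum, up to a phase.

The Virasoro generators obey an equation with no divergences. Let $\mathcal O_{p,q}$ be the part of $\mathcal O$ that raises $L_0$ by $p$ and $\bar L_0$ by $q$. Equation (2.2) says that $[L_n,\mathcal O_{p,q}]=p\,\mathcal O_{p-n,q}$. We also have $V_n=2\pi\sum_q\mathcal O_{q-n,q}$. The last term of (3.2) is $\pi\sum_q\frac{1-w(2q)}q\,\mathcal O_{q,q}$. Adding its commutator with $L_n$ to (2.5), we find

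$$K_n\equiv D^wL_n=\pi\sum_qw(2q)\,\mathcal O_{q-n,q}.\tag{7.1}$$

This is $\mathcal O$ smeared with $e^{in\theta}$ times a rapidly decreasing smooth function of $t$. Cutting it into cells of unit size and using (1.2), we get $\|K_n\psi\|\le C_nM\|(1+H)\psi\|$.

Let $\chi$ and $\psi$ be transported from $\mathcal H_0^\infty$, and differentiate $\langle\Theta_J\chi,L_n\Theta_J\psi\rangle$ using (6.5). The terms containing $R_J$ vanish as $J\to\infty$, by (6.2) and (1.4). What remains is

$$U^\dagger(s)\,L_n\,U(s)=L_n(0)+\int_0^sds'\;U^\dagger K_nU .\tag{7.2}$$

By (1.4) and the linear energy bound on $L_n$, this identity extends to the domain of $H_0$. The same holds for $\bar L_n$.

**Truncation.** Let $\tilde H=U^\dagger(1)H_1U(1)$. Let $\gamma_n^{(R)}$ be the $n$-th eigenvalue of its compression to the undeformed states with $H_0\le R$. Then, for each $n$ and $k$,

$$0\le\gamma_n^{(R)}-\gamma_n(1)=O(R^{-k})\qquad(R\to\infty).\tag{7.3}$$

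Indeed, let $\psi$ be a unit vector in the span of the first $n$ eigenvectors of $\tilde H$. By (1.4), $\|(1+H_0)^{k+1}\psi\|$ is bounded. Hence $\|(1+H_0)(1-P_R)\psi\|=O(R^{-k})$, and by (1.4) again the same is true with $\tilde H$ in place of $H_0$. The Rayleigh quotient of $P_R\psi$ is therefore at most $\gamma_n(1)+O(R^{-k})$, and the minimax principle gives (7.3). Once $\tilde H$ is known, its truncation needs no further counterterms.

### 7.3 The Compact Boson

For the circle of variable radius, take $\mathcal O=J\bar J$ with $[J_m,J_n]=m\delta_{m+n,0}$. Then $V=2\pi\sum_nJ_n\bar J_n$. In the oscillator basis, for any profile,

$$D^w=\frac d{ds}+\pi\sum_{n>0}\frac{w(2n)}n\big(J_n\bar J_n-J_{-n}\bar J_{-n}\big).$$

The transport squeezes the $n$-th pair of oscillators by the angle $\pi s\,w(2n)$. By Shale's theorem [19], this Bogoliubov transformation is implemented by a unitary if and only if $\sum w(2n)^2<\infty$. This agrees with II.

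In a primary state of weights $(h,\bar h)$ with momentum and winding, the expectation value of $\mathcal O$ is $J_0\bar J_0=\pm2\sqrt{h\bar h}$. So neither exponent in (1.2) can be lowered. The dimensions of all pure momentum states vary as $e^{2\pi s}$, so the logarithm in (1.5) cannot be removed.

## 8. Conclusions

We have replaced the perturbative transport of RSZ by a unitary operator, for a class of natural connections that lies between $\widehat\Gamma$ and $\bar c$. Smoothness of the profile at zero frequency takes care of level crossings. Among regular profiles, square integrability is exactly what is needed in the ultraviolet. With a band-limited profile, all the theories along a path act on one Hilbert space, with one domain of smooth vectors.

Several questions remain. Our nonexistence statement refers to transport in the differentiable sense of §2.4. For the free boson, Shale's theorem also excludes weaker notions, but we have not shown this in general. We have not decided whether square integrability suffices for rapidly oscillating profiles. The quantity $M$ dominates the Zamolodchikov norm of $\mathcal O$, by (4.1), and it would be useful to know when the two are comparable. It would also be interesting to learn whether a suitably rescaled limit $w\to1$ of $U$ exists and defines an interface between the two theories. Finally, §4 uses the independent action of diffeomorphisms on left and right movers, so higher dimensions will need another idea.

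## Appendix: Three Operator Estimates

**Calculation 1.** We use the notation of §4.2 and write $B(g)=\mathcal O_{\epsilon\bar\epsilon}(g)$. Suppose that for some $0\le\nu\le1$,

$$\|\Pi_{pq}B(g)\Pi_{pq}\|\le K\|g\|_r\,(pq)^\nu$$

for all $g$ and all $p,q\ge1$. We show that

$$\|\mathcal N^{-\alpha}B(g)\,\mathcal N^{-\alpha'}\|\le CK\|g\|_{r+4}\qquad(\alpha,\alpha'\ge0,\ \ \alpha+\alpha'=\nu).\tag{A.1}$$

Put $h=\epsilon L_0$, and let $\pi_j$ project on $2^j\le1+h<2^{j+1}$ for $j\ge0$. Define $\bar\pi_k$ in the same way from $\bar\epsilon\bar L_0$. Integration by parts gives $[h,B(g)]=iB(\partial_1g)$.

If $j\ge j'+2$, the ranges of $h$ on $\pi_j$ and $\pi_{j'}$ are separated by at least $2^{j-1}$. The identity

$$\pi_jX\pi_{j'}=\int_0^\infty d\tau\;e^{-\tau h}\,\pi_j[h,X]\pi_{j'}\,e^{\tau h}$$

then shows that $\|\pi_jX\pi_{j'}\|\le2^{1-j}\|\pi_j[h,X]\pi_{j'}\|$. The case $j'\ge j+2$ follows by taking adjoints. Use this twice in each chirality whose indices differ by two or more. We get

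$$\|\pi_j\bar\pi_k\,B(g)\,\pi_{j'}\bar\pi_{k'}\|\le CK\|g\|_{r+4}\;d_{jj'}\,d_{kk'} .$$

Here $d_{jj'}=2^{\nu\max(j,j')}$ if $|j-j'|\le1$, and $d_{jj'}=2^{(\nu-2)\max(j,j')}$ otherwise.

The matrix $2^{-\alpha j}d_{jj'}2^{-\alpha'j'}$ is bounded on the three central diagonals, and it is at most $2^{-\max(j,j')}$ elsewhere. Its row and column sums are bounded, so it is a bounded operator on $\ell^2$. So is its tensor square, and (A.1) follows.

**Calculation 2.** This is the argument of [11]. Let $A$ and $A^\dagger$ preserve the states of finite energy, and let $A$ raise the energy by at least $\delta>0$. Suppose that $|\langle\psi,[A^\dagger,A]\psi\rangle|\le K$ for unit vectors $\psi=P_E\psi$. Then

$$\|AP_E\|^2,\ \|A^\dagger P_E\|^2\le(1+E/\delta)\,K .\tag{A.2}$$

For $E'\le E$ we have $A^\dagger P_{E'}=P_{E'-\delta}A^\dagger P_{E'}$, so $\|A^\dagger P_{E'}\|\le\|AP_{E'-\delta}\|$. Since $\|A\psi\|^2=\|A^\dagger\psi\|^2+\langle\psi,[A^\dagger,A]\psi\rangle$, it follows that

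$$\|AP_{E'}\|^2\le\|AP_{E'-\delta}\|^2+K .$$

Iterating until the energy is negative proves (A.2).

For $A=L_{-n}$ with $n>0$ we may take $\delta=n$ and $K=2nE+c_Ln^3/12$. Hence, for all integers $n$ and $E\ge1$,

$$\|L_nP_E\|^2\le C\,(E^2+En^2+|n|^3),\tag{A.3}$$

and likewise for $\bar L_n$.

**Calculation 3.** Let $X$ be an operator on the states with energies in a bounded interval $I$. Suppose that $F'$ agrees on $I$ with $G(\lambda)=\int d\tau\,\tilde G(\tau)e^{i\tau\lambda}$. Multiplying $X_{ki}$ by the divided difference of $F$ produces the operator

$$\int d\tau\,\tilde G(\tau)\int_0^1d\alpha\;e^{i\alpha\tau H}\,X\,e^{i(1-\alpha)\tau H},$$

whose norm is at most $\|\tilde G\|_{L^1}\|X\|$.

In §6.1 we take $G(\lambda)=2^{-J}\Theta'(\lambda/2^J)$, for which $\|\tilde G\|_{L^1}=C2^{-J}$.

In §7.1 the interval is $I=[\max(0,n-1),n+2]$. We take $G$ to be $F_J'$ times a smooth cutoff that equals one on $I$ and vanishes at distance $\frac12$ from it. The inequality $\|\tilde G\|_{L^1}\le C(\|G\|_{L^2}+\|G'\|_{L^2})$ then gives $\|\tilde G\|_{L^1}\le C_kF(n)/(1+n)$.

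## References

1. D. Rutter and B. C. van Rees, arXiv:1803.05798; J. Elias Miró and J. Ingoldby, arXiv:2112.09049.
2. K. Ranganathan, H. Sonoda and B. Zwiebach, "Connections on the state-space over conformal field theories," Nucl. Phys. **B414** (1994) 405, hep-th/9304053.
3. T. Kugo and B. Zwiebach, Prog. Theor. Phys. **87** (1992) 801; K. Ranganathan, hep-th/9210090.
4. G. Moore, "Finite in all directions," hep-th/9305139.
5. A. von Gussich and P. Sundell, "Finite deformations of conformal field theories using analytically regularized connections," hep-th/9604010.
6. M. Baggio, V. Niarchos and K. Papadodimas, "Aspects of Berry phase in QFT," arXiv:1701.05587.
7. D. Friedan and A. Konechny, arXiv:1206.1749; B. Balthazar and C. Córdova, arXiv:2212.11186.
8. M. B. Hastings and X.-G. Wen, Phys. Rev. **B72** (2005) 045141; S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309** (2012) 835.
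9. F. Guerra, L. Rosen and B. Simon, Commun. Math. Phys. **27** (1972) 10; J. Glimm and A. Jaffe, *Quantum Physics: A Functional Integral Point of View* (Springer, 1987), Ch. 10.
10. S. Carpi, Y. Tanimoto and M. Weiner, "Local energy bounds and strong locality in chiral CFT," arXiv:2103.16475.
11. D. Buchholz, "Harmonic analysis of local operators," Commun. Math. Phys. **129** (1990) 631; D. Buchholz and H. Schulz-Mirbach, Rev. Math. Phys. **2** (1990) 105.
12. K. O. Friedrichs, Comm. Pure Appl. Math. **7** (1954) 345.
13. G. Segal, "The definition of conformal field theory," in *Topology, Geometry and Quantum Field Theory* (Cambridge, 2004).
14. R. Goodman and N. R. Wallach, J. Funct. Anal. **63** (1985) 299; V. Toledano Laredo, J. Funct. Anal. **161** (1999) 478.
15. C. J. Fewster and S. Hollands, Rev. Math. Phys. **17** (2005) 577.
16. R. Bhatia, *Matrix Analysis* (Springer, 1997), Ch. V (the Daleckii–Krein formula).
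17. S. D. Głazek and K. G. Wilson, Phys. Rev. **D48** (1993) 5863.
18. H. Ooguri and Y. Wang, "Universal bounds on CFT distance conjecture," arXiv:2405.00674.
19. D. Shale, Trans. Amer. Math. Soc. **103** (1962) 149.
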